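# Stability beyond all orders of coupled backward- and forward-propagating bright solitons in a composite right/left-handed transmission line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bright-bright solitons, formed by a backward and a forward wave with a common group velocity, persist in the full lattice model of a nonlinear composite right/left-handed transmission line. For amplitude $\epsilon$, the coupled nonlinear Schrödinger equations describe such pulses over times of order $\epsilon^{-2}$. We show that the leading-order profiles are orbitally stable up to times of order $\epsilon^{-3}$. For every $N$, there are corrected profiles for which a small perturbation of size $\rho\ge\epsilon^N$ is controlled up to times of order $\rho^{-2}$, so that the lifetime exceeds every power of $1/\epsilon$. The two masses are arbitrary. For the circuit values of Veldes *et al.*, the result holds for all but countably many common group velocities. We also correct the nonlinear coefficients of the envelope equations.

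## I. Introduction

Composite right/left-handed transmission lines (CRLH-TLs) are a standard circuit model of left-handed metamaterials [1]. In their lower, left-handed (LH) band, phase and energy travel in opposite directions. In their upper, right-handed (RH) band, they travel together. With voltage-dependent capacitors, the line becomes a nonlinear lattice that can carry envelope solitons.

Veldes, Cuevas, Kevrekidis and Frantzeskakis [2] showed that an LH and an RH wave can share a group velocity. They formally derived two coupled nonlinear Schrödinger (NLS) equations and found vector solitons of three types. In their simulations the bright-bright soliton, constructed at one special frequency, survived up to $t=10^7$ at amplitude $\epsilon=0.02$. The envelope equations do not explain this, since their time scale is $\epsilon^{-2}=2500$.

The NLS approximation for lattices has been justified on the scale $\epsilon^{-2}$ [3,4], with extensions for related models on periodic domains [5]. Exact moving pulses with small nondecaying tails exist in some chains [6]. Exponentially long stability is known for *standing* breathers in weakly coupled lattices [7]. For *moving* solitons, the closest result we know is that of Bernier and Faou [8] for the scalar discrete NLS equation, at speeds of order $\epsilon$. In lattice units, they reach the time $\epsilon^{-3}$ for $H^1$ perturbations, almost $\epsilon^{-4}$ for smooth ones, and $\epsilon^{-4}$ for exactly prepared data. They note that much longer times are expected.

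The difficulty is that a lattice conserves no momentum. The CRLH-TL does not conserve the actions of the two carriers either, and its dispersion relation is not convex. The pulse scatters small waves at a rate $\epsilon^2$, so a Gronwall argument stops near $t=\epsilon^{-2}$.

In this work, we reach every power of $1/\epsilon$, for two carriers moving at a speed of order one. After a normal form transformation, the actions and the momentum can change only through interactions that involve at least two waves moving relative to the pulse. Such waves cross the pulse and leave. We express this by a hierarchy of interaction Morawetz estimates, each of which gains a factor $\epsilon$.

The interaction functional and the density-flux argument come from Refs. [9–11]. The variational approach is that of Cazenave and Lions [12], and we use a compactness theorem of Gou and Jeanjean [13]. The new steps are the hierarchy and its combination with a coercivity estimate valid to all orders.

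Section II presents the lattice and its envelope equations. Section III states and proves the stability theorem, and Sec. IV gives our conclusions. Three appendices contain the normal form, the interaction estimate and the verification of the hypotheses.

## II. The lattice and its envelope equations

### A. The circuit model

Let $Q_n$ and $V_n$ be the charge and voltage of the shunt capacitor, and $J_n$ the current in the shunt inductor. Let $I_n$ be the series current and $U_n$ the voltage of the series capacitor. In normalized units, Kirchhoff's laws read

$$
\begin{aligned}
\dot Q_n&=\beta(I_n-I_{n+1})-J_n, & \dot J_n&=V_n,\\
\dot I_n&=\beta(V_{n-1}-V_n)-\delta U_n, & \dot U_n&=\delta I_n,
\end{aligned}\tag{1}
$$

with $Q_n=V_n+V_n^2+\mu V_n^3$. Eliminating $J,I,U$ gives

$$
(\partial_t^2+\delta^2)(\ddot Q_n+V_n)=\beta^2(\ddot V_{n+1}+\ddot V_{n-1}-2\ddot V_n),\tag{2}
$$

which is Eq. (5) of Ref. [2]. We assume $\beta,\delta>0$ and $\delta\ne1$. The element values of Ref. [2] give $\delta^2=6/5$, $\beta^2=3/25$ and $\mu\approx-0.9$.

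The state is $u=(Q,J,I,U)\in\ell^2(\mathbb Z;\mathbb R^4)$, with norm $\|\cdot\|$. Equation (1) has the Hamiltonian form $\dot u=\mathcal J\nabla H$, with a constant skew operator $\mathcal J$ and

$$
H=\sum_n\Big[W(Q_n)+\tfrac12(J_n^2+I_n^2+U_n^2)\Big].\tag{3}
$$

Here $W'(Q)=V$, so that $W=\frac12Q^2-\frac13Q^3+\frac14(2-\mu)Q^4+\cdots$. Since $H$ is conserved, small solutions are global.

### B. Linear analysis

A plane wave $e^{i(kn-\omega t)}$ is labeled by $\xi=(k,\omega)\in\mathbb T\times\mathbb R$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. The dispersion curve $\Gamma$ is given by

$$
G(\xi)\equiv\omega^4-(1+\delta^2+y)\omega^2+\delta^2=0,\qquad y=4\beta^2\sin^2(k/2).\tag{4}
$$

Its part $\Gamma_+$ with $\omega>0$ consists of two smooth, disjoint bands $\omega_-(k)<\omega_+(k)$. The band edges are $1$ and $\delta$ at $k=0$, and $\omega_{\min}$ and $\omega_{\max}$ at $k=\pi$.

The group velocity is $v_g=\beta^2\omega^3\sin k/(\omega^4-\delta^2)$. In terms of $s=\omega^2$,

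$$
v_g^2=\mathcal R(s)=\frac{s^3y(4\beta^2-y)}{4(s^2-\delta^2)^2},\qquad y=\frac{(s-1)(s-\delta^2)}{s}.\tag{5}
$$

Let $v_*$ be the smaller of the maximal group velocities of the two bands, and fix $0<v<v_*$. The equation $\mathcal R(s)=v^2$ has degree five. It has a root in $(-\delta,0)$, where $\mathcal R$ runs from $+\infty$ to $0$. It has at least two roots in each band, because $\mathcal R$ vanishes at the edges. Hence all five roots are simple.

Exactly four points $\xi_l=(k_l,\omega_l)\in\Gamma_+$ therefore have velocity $v$. Their dispersion coefficients $D_l=d^2\omega/dk^2=\omega_l\mathcal R'(\omega_l^2)$ are nonzero. We take as carriers the upper LH point $\xi_1$ and the upper RH point $\xi_2$, for which $D_1,D_2<0$. They lie in the sub-bands II and IV of Ref. [2]. The points $\xi_3,\xi_4$ lie in the sub-bands I and III.

The polarization of a plane wave with $Q=1$ is

$$
\mathbf e(\xi)=\Big(1,\ \frac i\omega,\ I,\ \frac{i\delta I}{\omega}\Big),\qquad I=\frac{i\beta\omega(e^{-ik}-1)}{\omega^2-\delta^2}.
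$$

We use the same letter for a function on $\Gamma_+$ and for the Fourier multiplier it defines on $a=(a_-,a_+)\in\ell^2(\mathbb Z;\mathbb C^2)$. Choose smooth periodic unit polarizations $e_\pm(k)$ and set

$$
u=\Phi_0a\equiv\sum_{b=\pm}\sqrt{\omega_b}\,e_b\,a_b+{\rm c.c.}
$$

Then $\frac12\|u\|^2=\langle a,\omega a\rangle$ and $i\dot a=\partial H/\partial\bar a$. The first component $q$ of $\sqrt{\omega_b}\,e_b$ satisfies

$$
|q|^2=\frac{\omega}{|\mathbf e|^2}=\alpha(\omega)\equiv\frac{\omega^3(\omega^2-\delta^2)}{2(\omega^4-\delta^2)}.\tag{6}
$$

We write $q_j=q(\xi_j)$ and $\alpha_j=\alpha(\omega_j)>0$.

### C. Nonlinear analysis: envelope equations and ground states

To a pair of envelopes $A=(A_1,A_2)$ we associate the state

$$
\Psi_\epsilon[A]_n=\epsilon\sum_{j=1}^2A_j(\epsilon n)\,e^{ik_jn}\,\mathbf e(\xi_j)+{\rm c.c.}\tag{7}
$$

This is the leading-order ansatz of Ref. [2], written for all four circuit variables. The quartic normal form (Appendix A) gives, with $X=\epsilon(n-vt)$ and $T=\epsilon^2t$,

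$$
i\partial_TA_j+\tfrac12D_j\partial_X^2A_j-\alpha_j\big(h_j|A_j|^2+h_{12}|A_{3-j}|^2\big)A_j=0.\tag{8}
$$

With $c(\xi)=\omega^2(\omega^2-\delta^2)/G(\xi)$, the coefficients are

$$
h_j=2c(2\xi_j)-3\mu,\qquad h_{12}=4c(\xi_1+\xi_2)+4c(\xi_1-\xi_2)-6\mu.\tag{9}
$$

These differ from the coefficients of Ref. [2]. In the notation used there, $A_j$ and $B_{3-j}$ should equal $2c_j$ and $2(c_3+c_4)$. The product of the first- and second-order fields enters $V^2$ twice. Also, no mean voltage arises at second order, because the shunt inductor short-circuits it.

Our hypotheses are the following.

- **(H1)** $\omega_{\max}<2\omega_{\min}$, which excludes three-wave resonances.
- **(H2)** $h_1,h_2,h_{12}>0$.
- **(H3)** For $\mathbf m\in\mathbb Z^4$, the point $\sum_lm_l\xi_l$ lies on $\Gamma$ only if $\pm\mathbf m$ is a coordinate vector.

**Lemma 1.** *Let $\delta^2=6/5$, $\beta^2=3/25$ and $\mu\le-1/10$. Then (H1) and (H2) hold for every $v\in(0,v_*)$, and (H3) holds for all but countably many such $v$.*

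The proof is in Appendix C.

Equation (8) conserves the masses $\mathcal M_j(A)=\alpha_j^{-1}\|A_j\|_{L^2}^2$ and the energy

$$
\mathcal E(A)=\sum_j\frac{|D_j|}{2\alpha_j}\|A_j'\|_{L^2}^2-\frac12\int\big(h_1|A_1|^4+h_2|A_2|^4+2h_{12}|A_1|^2|A_2|^2\big)dX.
$$

Fix $M_1,M_2>0$. Let $E_*$ be the infimum of $\mathcal E$ under the constraints $\mathcal M_j=M_j$, and let $\mathcal G$ be the set of minimizers. These ground states are the bright-bright solitons that we study.

After a rescaling of the $A_j$, (H2) places us in the setting of Gou and Jeanjean [13]. Their theorem states that every minimizing sequence is precompact in $H^1\times H^1$ up to translations. (Complex sequences reduce to real ones by taking moduli.) Thus $\mathcal G$ is nonempty and compact up to translations, and

$$
\mathcal M(A)\to M,\quad \limsup\mathcal E(A)\le E_*\quad\Longrightarrow\quad{\rm dist}_{H^1}(A,\mathcal G)\to0.\tag{10}
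$$

The ground state is explicit whenever the system

$$
\alpha_j(h_jS_j^2+h_{12}S_{3-j}^2)=|D_j|b^2,\qquad j=1,2,
$$

has a solution with $S_j>0$. In that case $A_j=S_j\,{\rm sech}(bX)$ is the only ground state with its masses, up to a translation and two phases (cf. Ref. [14]). Indeed, with $\varrho=S_2^2/S_1^2$, the inequality $2|A_1|^2|A_2|^2\le\varrho|A_1|^4+\varrho^{-1}|A_2|^4$ gives

$$
\mathcal E\ge\sum_j\frac{|D_j|}{2\alpha_j}\Big(\|A_j'\|_{L^2}^2-\frac{b^2}{S_j^2}\|A_j\|_{L^4}^4\Big).
$$

At the given mass, each bracket is minimized only by translates and phase rotations of $S_j\,{\rm sech}(bX)$. Equality in the first inequality forces a common center.

At the frequencies used in Ref. [2], substitution gives $(h_1,h_2,h_{12})\approx(5.5,5.2,9.8)$ and $|D_j|/\alpha_j\approx0.19,\,0.20$. The system then has a positive solution.

## III. Bright-bright solitons in bands II and IV. Long-time stability

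### A. Main result

We measure states in a norm in which the soliton has size of order one:

$$
\|u\|_\epsilon=\epsilon^{-1/2}\|u\|+\epsilon^{-1}\|u\|_\infty,\qquad {\rm dist}_\epsilon(u)=\inf_{A\in\mathcal G}\|u-\Psi_\epsilon[A]\|_\epsilon .
$$

The sampling inequality

$$
\epsilon\sum_n|A(\epsilon n)|^2\le\|A\|_{L^2}^2+2\epsilon\|A\|_{L^2}\|A'\|_{L^2}\tag{11}
$$

shows that $\|\Psi_\epsilon[A]\|_\epsilon\le C\|A\|_{H^1}$.

**Theorem.** *Assume (H1)–(H3), fix $M_1,M_2>0$, and let $u(t)$ solve Eq. (1).*

*(a) For all $\kappa,K>0$ there are $r,T_0,\epsilon_0>0$ with the following property. If $\epsilon<\epsilon_0$ and*

$$
\|A\|_{H^2}\le K,\qquad{\rm dist}_{H^1}(A,\mathcal G)\le r,\qquad\|u(0)-\Psi_\epsilon[A]\|\le K\epsilon^{3/2},
$$

*then ${\rm dist}_\epsilon(u(t))\le\kappa$ for $|t|\le T_0\epsilon^{-3}$.*

*(b) For every integer $N\ge2$ there are states $u_\epsilon$, with ${\rm dist}_\epsilon(u_\epsilon)\to0$ as $\epsilon\to0$, that have the following property. For every $\kappa>0$ there are $r,T_0,\epsilon_0>0$ such that, if $\epsilon<\epsilon_0$ and*

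$$
\|u(0)-u_\epsilon\|\le\rho,\qquad\epsilon^N\le\rho\le r\epsilon^{3/2},
$$

*then ${\rm dist}_\epsilon(u(t))\le\kappa$ for $|t|\le T_0\rho^{-2}$.*

*(c) In both cases, the approximating ground states can be chosen so that their centers $x(t)$, measured in cells, obey*

$$
|x(t)-x(0)-vt|\le C(\epsilon^{-1}+\epsilon|t|).
$$

By a center we mean a maximum point of $|A_1|^2+|A_2|^2$. With $\rho=\epsilon^N$, part (b) gives an open set of initial states whose lifetime is at least $T_0\epsilon^{-2N}$. Since $V_n=Q_n+O(Q_n^2)$, the conclusions also describe the voltage.

### B. Almost conserved quantities

Fix $N\ge2$ and $0<\theta\le1$, and put $\nu=8N$. Constants $C$ may depend on these choices, but not on $\epsilon$, $\rho$ or $t$. We always take $\epsilon$ small.

We use the maximum metric on $\mathbb T\times\mathbb R$. Let $d(\xi)$ be the distance to $\mathcal C=\{\pm\xi_1,\dots,\pm\xi_4\}$, and $d_*(\xi)$ the distance to $\{\pm\xi_1,\pm\xi_2\}$.

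Choose a smooth function $0\le f\le\theta$ on $\Gamma_+$ that vanishes only at $\xi_1,\xi_2$ and satisfies

$$
f=\begin{cases}\omega_l+v(k-k_l)-\omega&\text{near }\xi_l,\ l=1,2,\\ \theta/2+\omega_l+v(k-k_l)-\omega&\text{near }\xi_l,\ l=3,4.\end{cases}
$$

This is possible because $D_1,D_2<0$, and it gives $f\ge C^{-1}d_*^2$. Put $g_0=f+\omega$. For $j=1,2$, let $0\le g_j\le1$ be smooth, equal to $1$ near $\xi_j$ and to $0$ near the other three points. Each of $g_0,g_1,g_2$ is affine in $k$ near all four points, *with the same slope at all four*.

Fix $\eta_*<\min(1,\,2\omega_{\min}-\omega_{\max})$ so small that:

- these affine formulas hold for $d\le\eta_*$;
- $2\eta_*$ is less than the distance between any two points of $\mathcal C$;
- every point $\sum m_l\xi_l$ with $|\mathbf m|_1\le\nu$ is farther than $\eta_*$ from $\Gamma$, unless $\pm\mathbf m$ is a coordinate vector.

Since $D_l\neq0$, we have $C_1^{-1}d\le|v_g-v|\le C_1d$ on $\Gamma$. Take $\lambda=\max(2\nu,8C_1^2)$, and define the radii

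$$
\eta_i=\lambda^{i-2N-1}\eta_*,\qquad-2N\le i\le2N.
$$

Let $0\le\chi_i\le1$ be smooth, equal to $1$ for $d\le\eta_i$ and to $0$ for $d\ge2\eta_i$. The waves

$$
w_i=(1-\chi_i)a
$$

move relative to the pulse.

A *form of degree $p$* is a real polynomial

$$
\sum z(n_1,\dots,n_p)\prod_{i=1}^pa^{\sigma_i}_{b_i,n_i},\qquad a^+=a,\quad a^-=\bar a,
$$

summed over sites, bands and signs. The kernels $z$ are translation invariant and decay faster than any power of $\max|n_i-n_1|$. In Fourier space, a form is an integral with a smooth symbol over waves $\zeta_i=\sigma_i(k_i,\omega_{b_i}(k_i))\in\Gamma$ whose wave numbers sum to zero. The associated multilinear form is bounded by the $\ell^2$ norms of any two arguments times the $\ell^\infty$ norms of the others.

**Lemma 2.** *Near the origin there is an analytic canonical change of variables $u=\Phi(a)$ such that*

$$
H\circ\Phi=\langle a,\omega a\rangle+Z+R,\qquad Z=\sum_{p=4}^\nu Z_p,
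$$

*with $|R|\le C\|a\|^{\nu+1}$ and $\|\nabla R\|\le C\|a\|^\nu$. Each $Z_p$ is a form whose symbol vanishes unless the frequencies of the $\zeta_i$ have a sum of modulus at most $\tau=\eta_{-2N}$. For small arguments,*

$$
\|\Phi(a)-\Phi_0a\|\le C_*\|a\|_\infty\|a\|,\qquad\|\Phi^{-1}(u)-\Phi_0^{-1}u\|\le C_*\|u\|_\infty\|u\|,\tag{12}
$$

*with $C_*$ independent of $\theta$ and $N$.*

The proof is in Appendix A. From now on $a=\Phi^{-1}(u)$.

**Lemma 3.** *Let $\tau\le\eta\le\eta_*/\nu$, and let $(\zeta_1,\dots,\zeta_p)$ lie in the support of $Z_p$. Suppose that all but one of these waves satisfy $d\le\eta$. Then the remaining one satisfies $d\le\nu\eta$. Among the nearest points of $\mathcal C$, each $\xi_l$ occurs as often as $-\xi_l$. Consequently,*

$$
\sum_i\sigma_i=0,\qquad\sum_i\sigma_i\,g(\sigma_i\zeta_i)=0\quad\text{for }g=g_0,g_1,g_2.\tag{13}
$$

*Proof.* Let $\mathbf m$ be the signed count of the points of $\mathcal C$ nearest to the $p-1$ given waves. The remaining wave lies on $\Gamma$, within $(p-1)\eta+\tau\le\nu\eta$ of $-\sum m_l\xi_l$. By the choice of $\eta_*$, $\pm\mathbf m$ is a coordinate vector. This proves the first two claims and $\sum\sigma_i=0$.

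In the last sum, the constant parts of $g$ cancel in pairs. What remains is the common slope times the signed sum of the wave-number offsets from $\mathcal C$. That sum is a multiple of $2\pi$ of modulus less than $2$, so it vanishes. ∎

Define

$$
\mathcal B=\big\{a:\ \|a\|^2\le2(M_1+M_2+1)\,\epsilon\,\omega_{\max}/\omega_{\min}\big\}.
$$

By conservation of $H$, a solution with $\|a(0)\|^2\le(M_1+M_2+1)\epsilon$ stays in $\mathcal B$ for all time. The central estimate is the following.

**Proposition 4.** *Let $\gamma\ge\epsilon^{2N}$. Suppose that $a(t)\in\mathcal B$ and $\|w_0(t)\|^2\le\gamma$ for $0\le t\le t_1$. Then, for $g=g_0,g_1,g_2$,*

$$
\Big|\langle a,ga\rangle\big|_{t=0}^{t=t_1}\Big|\le C(\epsilon\gamma+\gamma^2t_1).\tag{14}
$$

The proof is in Appendix B. A direct estimate would give $C\epsilon\gamma t_1$. The gain is that the term linear in $\gamma$ does not grow with time.

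### C. A Lyapunov functional

Put $F=\langle a,fa\rangle$ and $\mathcal N_j=\langle a,g_ja\rangle$. For target masses $M'_j$ in a bounded set, define

$$
\mathcal L=F-Z+\sum_{j=1}^2(\mathcal N_j-\epsilon M_j')^2,\qquad\mathcal L_*=\inf_{\mathcal B}\mathcal L.\tag{15}
$$

All estimates below are uniform in $M'$. The excess of $\mathcal L$ over its infimum controls the radiation to arbitrary order.

**Lemma 5.** *For $a\in\mathcal B$,*

$$
\|w_0\|^2\le C(\mathcal L(a)-\mathcal L_*)+C\epsilon^{2N}.
$$

*Proof.* Let $\Pi_i$ be the sharp Fourier projection on $\{d_*\le\eta_i\}$, and set $m_i=\|(1-\Pi_i)a\|^2$. Then $\|w_0\|^2\le m_0$. Fix $-2N<i\le0$.

The difference $Z(a)-Z(\Pi_ia)$ is a sum of terms with an argument $(1-\Pi_i)a$. If all the other arguments are replaced by $\Pi_{i-1}a$, such a term vanishes. Indeed, Lemma 3 then puts the remaining wave within $\nu\eta_{i-1}\le\eta_i$ of $\pm\xi_1$ or $\pm\xi_2$. Every surviving term thus has two arguments of norm at most $m_{i-1}^{1/2}$, and

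$$
|Z(a)-Z(\Pi_ia)|\le C\epsilon m_{i-1}.
$$

Replacing $a$ by $\Pi_ia$ changes the last term of Eq. (15) by at most $C\epsilon m_i$. It lowers $F$ by at least $C^{-1}m_i$. Since $\Pi_ia\in\mathcal B$, we have $\mathcal L(\Pi_ia)\ge\mathcal L_*$, and therefore

$$
m_i\le C(\mathcal L(a)-\mathcal L_*)+C\epsilon m_{i-1}.
$$

Iterating $2N$ times, with $m_{-2N}\le C\epsilon$, proves the claim. ∎

**Proposition 6.** *Suppose that $\|a(0)\|^2\le(M_1+M_2+1)\epsilon$ and $\mathcal L(a(0))\le\mathcal L_*+\rho^2$, with $\rho\ge\epsilon^N$. For every sufficiently small $T_1$ and all $|t|\le T_1\rho^{-2}$,*

$$
\mathcal L(a(t))\le\mathcal L(a(0))+C(\epsilon+T_1)\rho^2.\tag{16}
$$

*Proof.* As long as $\mathcal L\le\mathcal L_*+2\rho^2$, Lemma 5 allows us to apply Proposition 4 with $\gamma=C\rho^2$. We have

$$
F-Z=\langle a,g_0a\rangle-H\circ\Phi+R.
$$

Here $H\circ\Phi$ is constant and $|R|\le C\epsilon\rho^2$. Hence $\mathcal L$ changes by at most $C(\epsilon\rho^2+\rho^4|t|)$. If $C(\epsilon+T_1)<1$, continuity shows that the bound $\mathcal L\le\mathcal L_*+2\rho^2$ holds on the whole interval. Negative times are treated in the same way. ∎

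### D. Passage to the envelopes

The Cauchy–Schwarz inequality in Fourier space and the bound $f\ge C^{-1}d_*^2$ give

$$
\|a\|_\infty^2\le C\varsigma^{-1}\big(\varsigma^2\|a\|^2+F\big),\qquad0<\varsigma\le1.
$$

Take $\varsigma$ to be a large multiple of $\epsilon$, and use $|Z|\le C\|a\|_\infty^2\|a\|^2$. On $\mathcal B$ this yields

$$
|Z|\le\tfrac12F+C\epsilon^3,\qquad\mathcal L\ge\tfrac12F+\sum_j(\mathcal N_j-\epsilon M_j')^2-C\epsilon^3.\tag{17}
$$

Call $A$ *narrow* if its Fourier transform is supported in $[-\epsilon^{-1/2},\epsilon^{-1/2}]$. For such $A$, let $a^A$ have the component $\epsilon q_j^{-1}A_j(\epsilon n)e^{ik_jn}$ on the band of $\xi_j$. If $A$ is bounded in $H^1$, then

$$
\begin{aligned}
&\mathcal N_j(a^A)=\epsilon\mathcal M_j(A),\qquad(F-Z)(a^A)=\epsilon^3\big[\mathcal E(A)+O(\epsilon^{1/2})\big],\\
&\|\Phi_0a^A-\Psi_\epsilon[A]\|=O(\epsilon^{3/2}).
\end{aligned}\tag{18}
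$$

The statements about $\mathcal N_j$, $F$ and $\Phi_0$ follow from Plancherel's theorem and Taylor expansion of the symbols at $\xi_j$.

For $Z_4$, only paired waves contribute, by Lemma 3. Replacing the symbol by its value at the carriers costs at most $C\epsilon^{1/2}\|\hat a\|_{L^1}^2\|a\|^2=O(\epsilon^{7/2})$. That value is given by Eq. (A2), and the resulting lattice sums equal integrals because $A$ is narrow. The terms $Z_p$ with $p\ge5$ are $O(\epsilon^4)$.

**Lemma 7.** *Let $a\in\mathcal B$ and $\mathcal L(a)\le E\epsilon^3$, with $E$ bounded. Then $F(a)\le C\epsilon^3$, and there is a narrow $A$, bounded in $H^1$, with*

$$
\mathcal E(A)\le E+C\epsilon^{1/2},\qquad|\mathcal M(A)-M'|\le C\epsilon^{1/2},\qquad\|\Phi(a)-\Psi_\epsilon[A]\|_\epsilon\le C\epsilon^{1/4}.
$$

*Proof.* By Eq. (17), $F\le C\epsilon^3$ and $|\mathcal N_j-\epsilon M'_j|\le C\epsilon^{3/2}$. Write $a=a^A+a'$, where $a^A$ is the restriction of $a$ to $|k-k_j|\le\epsilon^{1/2}$ on the band of $\xi_j$. The bounds on $\|a\|$ and $F$ make $A$ bounded in $H^1$. They also give

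$$
\|a'\|^2\le CF/\epsilon\le C\epsilon^2,\qquad\|a'\|_\infty^2\le C\epsilon^{-1/2}F\le C\epsilon^{5/2}.
$$

Therefore $Z(a)-Z(a^A)=O(\epsilon^{7/2})$ and $\mathcal N_j(a)-\mathcal N_j(a^A)=O(\epsilon^2)$, while $F(a)\ge F(a^A)$. Equations (12) and (18) finish the proof. ∎

### E. Proof of the theorem

*Part (a).* Take $N=2$, and let $A^\flat$ be the narrow part of $A$. Then

$$
\|A-A^\flat\|_{L^2}\le K\epsilon,\qquad\|(A-A^\flat)'\|_{L^2}\le K\epsilon^{1/2}.
$$

Equations (11), (12) and (18) give $a(0)=a^{A^\flat}+a''$ with $\|a''\|\le C_K\epsilon^{3/2}$. The constant $C_K$ does not depend on $\theta$.

Choose $M_j'=\mathcal N_j(a(0))/\epsilon=M_j+O(r)+O(\epsilon)$. Since $0\le f\le\theta$, the term $a''$ changes $F$ by at most $C_K\theta^{1/2}\epsilon^3$. It changes $Z$ by $O(\epsilon^4)$. Thus

$$
\mathcal L(a(0))\le\epsilon^3\big[E_*+C_Kr+C_K\theta^{1/2}+o(1)\big].
$$

By Eq. (17), $\mathcal L_*\ge-C\epsilon^3$, so Proposition 6 applies with $\rho^2=C\epsilon^3$. For small $T_0$ and $|t|\le T_0\epsilon^{-3}$, it gives

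$$
\mathcal L(a(t))\le\epsilon^3\big[E_*+C_Kr+C_K\theta^{1/2}+CT_0+o(1)\big].
$$

Choose $r$ and $\theta$ small, then $T_0$, and finally $\epsilon_0$. Lemma 7 and Eq. (10) give ${\rm dist}_\epsilon(u(t))\le\kappa$.

*Part (b).* Take $\theta=1$ and $M'=M$. A ground state belongs to $H^2$, by its Euler–Lagrange equation. Inserting its narrow part in Eq. (18) gives $\mathcal L_*\le\epsilon^3[E_*+o(1)]$.

Pick $a_\epsilon\in\mathcal B$ with $\mathcal L(a_\epsilon)\le\mathcal L_*+\epsilon^{2N}$, and put $u_\epsilon=\Phi(a_\epsilon)$. Lemma 7 and Eq. (10) show that ${\rm dist}_\epsilon(u_\epsilon)\to0$. The proof of that lemma also gives $\|a_\epsilon\|^2=\epsilon[M_1+M_2+o(1)]$.

Now $a(0)=a_\epsilon+h$ with $\|h\|\le C\rho$, so both $a_\epsilon\pm h$ lie in $\mathcal B$. The Hessian of $\mathcal L$ is bounded there, which gives

$$
\mathcal L(a_\epsilon+h)+\mathcal L(a_\epsilon-h)\le2\mathcal L(a_\epsilon)+C\rho^2.
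$$

Since $\mathcal L(a_\epsilon-h)\ge\mathcal L_*$, we obtain $\mathcal L(a(0))\le\mathcal L_*+C\rho^2$. Proposition 6 then yields

$$
\mathcal L(a(t))\le\epsilon^3[E_*+Cr^2+o(1)],\qquad|t|\le T_0\rho^{-2}.
$$

Lemma 7 and Eq. (10) again give the conclusion.

*Part (c).* We may assume that $\kappa$ is small. On the intervals above, $F\le C\epsilon^3$ and $\|a\|_\infty\le C\epsilon$. Hence

$$
\|a(t+t')-e^{-i\omega t'}a(t)\|\le C|t'|\epsilon^{5/2}.
$$

Near $\xi_j$ we have $\omega=\omega_j+v(k-k_j)-f$, and $\|(e^{ift'}-1)a\|^2\le2|t'|F$.

Let $|t'|\le T_2\epsilon^{-2}$, with $T_2$ small. Up to phases, the envelope of Lemma 7 at time $t+t'$ is then within $CT_2^{1/2}$ in $L^2$ of the envelope at time $t$ shifted by $\epsilon vt'$. Because $\mathcal G$ is compact up to translations, two ground states whose moduli are sufficiently close in $L^2$ have centers a bounded distance apart. Thus $|x(t+t')-x(t)-vt'|\le C/\epsilon$. Summing over consecutive intervals proves (c). ∎

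## IV. Conclusions

We have proved that the bright-bright solitons of the CRLH-TL persist in the full lattice far beyond the time scale of the envelope equations. The result holds for arbitrary masses and for generic common velocities, including the explicit sech profiles wherever they exist. Leading-order data are stable up to times of order $\epsilon^{-3}$, the scale obtained in Ref. [8] for $H^1$ perturbations of the scalar model. Corrected data are stable for times longer than any power of $1/\epsilon$.

The theorem is asymptotic. We have not estimated $\epsilon_0$ or $T_0$, so it does not certify the particular simulation of Ref. [2]. The corrected states are defined variationally rather than by a formula. When the ground state is not explicit, stability refers to the set $\mathcal G$.

The bright-dark and dark-bright solitons have infinite energy and are not covered. In the two cases found least robust in Ref. [2], the dark component lies in band II or IV. There Eq. (8) is focusing, and its constant background is modulationally unstable. A long-time lattice theory for the remaining case, in bands I and III, is still needed. It is also open whether a Diophantine version of (H3) gives stretched-exponential lifetimes.

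## Appendix A: The normal form

Forms are closed under the Poisson bracket. Up to a factor $\pm i$, the bracket with $\langle a,ga\rangle$ multiplies the symbol by $\sum\sigma_ig(\sigma_i\zeta_i)$. For $g=\omega$, this sum is the total frequency $\Omega$.

Let $\chi$ be a smooth even cutoff, equal to $1$ near $0$ and supported in $[-1,1]$. Proceed for $p=3,\dots,\nu$. If the current term of degree $p$ has symbol $z$, apply the time-one flow of the form with symbol

$$
\pm i\,z\,\frac{1-\chi(\Omega/\tau)}{\Omega}.
$$

With the appropriate sign, this replaces $z$ by $z\chi(\Omega/\tau)$ and leaves lower degrees unchanged. For $p=3$, (H1) gives $|\Omega|\ge2\omega_{\min}-\omega_{\max}>\tau$. The cubic term is therefore removed entirely, by a generator independent of $\tau$.

The vector field of a generator of degree $p$ is bounded by $C\|a\|_\infty^{p-2}\|a\|$ in $\ell^2$ and by $C\|a\|_\infty^{p-1}$ in $\ell^\infty$. Its flow is thus analytic near the origin. Equation (12) follows, with $C_*$ determined by the cubic generator. The remainder is analytic and of order $\nu+1$, so Cauchy's inequality bounds its gradient. This proves Lemma 2.

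We now evaluate $Z_4$ at the carriers. Let $Q=\sum_jA_je^{i(k_jn-\omega_jt)}+{\rm c.c.}$, and let $P_\xi$ be the coefficient of the harmonic $\xi$ in $Q^2$. Removing $-\frac13\sum Q^3$ produces the standard second-order term [15], with one intermediate wave. Per site, it equals

$$
-\frac12\sum_\xi|P_\xi|^2\sum_{b=\pm}\alpha(\omega_b)\Big[\frac1{\omega_b-\omega}+\frac1{\omega_b+\omega}\Big]=-\frac12\sum_\xi[1-c(\xi)]\,|P_\xi|^2,\tag{A1}
$$

where $\xi=(k,\omega)$ and $\omega_b=\omega_b(k)$. The equality is the partial-fraction expansion of $1-c$ in $\omega^2$, with residues given by Eq. (6).

The harmonics are

$$
P_0=2(|A_1|^2+|A_2|^2),\qquad|P_{\pm2\xi_j}|=|A_j|^2,\qquad|P_{\pm\xi_1\pm\xi_2}|=2|A_1A_2|,
$$

and $c(0)=0$. The direct quartic term contributes

$$
\tfrac14(2-\mu)\big(6|A_1|^4+6|A_2|^4+24|A_1|^2|A_2|^2\big).
$$

Adding the two contributions gives

$$
\tfrac12h_1|A_1|^4+\tfrac12h_2|A_2|^4+h_{12}|A_1|^2|A_2|^2,\tag{A2}
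$$

with the coefficients of Eq. (9).

## Appendix B: Proof of Proposition 4

*Weights.* For $L\ge1$, let $\varphi(x)=\arctan(x/L)$ and $\psi=\sqrt{\varphi'}$. Then $|\psi(x+h)/\psi(x)-1|\le|h|/L$, and consequently

$$
|\varphi(x+h)-\varphi(x)-h\varphi'(x)|\le CL^{-1}(1+|h|)^3\varphi'(x).
$$

Smooth multipliers have rapidly decaying kernels. For such a multiplier $m$, any sequence $Y$ and any translate of $\psi$, it follows that

$$
\|\psi mY-m\psi Y\|\le CL^{-1}\|\psi Y\|.\tag{B1}
$$

Likewise, along the linear flow $i\dot Y=\omega Y$,

$$
\frac d{dt}\sum_n\varphi(n)|Y_n|^2={\rm Re}\langle\psi Y,\psi v_gY\rangle+O(L^{-1})\|\psi Y\|^2.\tag{B2}
$$

The constants in these two estimates are independent of $L$.

Define

$$
B(Y,w)=\sum_{n,n'}\varphi'(n'-n)|Y_n|^2|w_{n'}|^2\le\|Y\|^2\|w\|^2.
$$

By Eq. (B1), applying a smooth multiplier to either argument increases $B$ by at most a constant factor. For fixed $L$, we also have $\sum_n|Y_{n+h}|^2|w_n|^2\le C(1+h^2)B(Y,w)$.

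Now let $p\ge4$, and let $Y_3,\dots,Y_p$ be smooth multipliers applied to $a\in\mathcal B$. Pairing $Y_1$ with $Y_3$ and $Y_2$ with $Y_4$, the Cauchy–Schwarz inequality gives

$$
\sum|z(n_1,\dots,n_p)|\prod_i|Y_{i,n_i}|\le C\,B(a,Y_1)^{1/2}B(a,Y_2)^{1/2}.\tag{B3}
$$

*The interaction functional.* Fix $1\le i\le2N$ and put $\Delta=\eta_1/C_1$. On the support of $1-\chi_i$ we have $|v_g-v|\ge\Delta$. We can therefore split $w_i=w^++w^-$ by smooth multipliers, according to the sign of $v_g-v$. For $w=w^\pm$, let

$$
\mathcal I=\sum_{n,n'}\varphi(n'-n)|a_n|^2|w_{n'}|^2,\qquad|\mathcal I|\le C\epsilon\gamma.
$$

We estimate the contributions to $\dot{\mathcal I}$ in turn. Since $\|\nabla R\|\le C\epsilon^{4N}\le C\gamma^2$, the remainder $R$ contributes at most $C\gamma^2$.

*Linear terms.* Apply Eq. (B2) in $n'$ and in $n$. The two terms have opposite signs, so $v_g$ may be replaced by $v_g-v$ in both.

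On the Fourier support of $w$, the symbol $\pm(v_g-v)$ agrees with a smooth symbol that is at least $\Delta/2$ everywhere. By Eq. (B1), the $w$ term contributes at least $(\Delta/2-C/L)B(a,w)$ to $\pm\dot{\mathcal I}$.

In the $a$ term, write

$$
(v_g-v)a=(v_g-v)\chi_0a+(v_g-v)w_0.
$$

The symbol $(v_g-v)\chi_0$ is bounded by $2C_1\eta_0\le\Delta/4$. The first part thus contributes at most $(\Delta/4+C/L)B(a,w)$ in modulus. The second contributes at most

$$
CB(a,w)^{1/2}B(w_0,w)^{1/2}\le C\gamma B(a,w)^{1/2}.
$$

Fixing $L$ large, we find that the linear terms contribute at least $\frac18\Delta B(a,w)-C\gamma^2$ to $\pm\dot{\mathcal I}$.

*Nonlinear terms in the equation for $w$.* Split each argument of $\nabla Z$ as $\chi_{i-1}a+w_{i-1}$. If all the arguments are $\chi_{i-1}a$, Lemma 3 places the output in $d\le2\nu\eta_{i-1}\le\eta_i$. There the multiplier defining $w$ vanishes. Every surviving term therefore contains $w_{i-1}$.

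Moreover, $w$ is itself a smooth multiplier applied to $w_{i-1}$. By Eq. (B3) and $\|a\|^2\le C\epsilon$, these terms contribute at most $C\epsilon B(a,w_{i-1})$.

*Nonlinear terms in the equation for $a$.* Fix $n'$ and put $\phi_n=\varphi(n'-n)$. The contribution of $Z$ to the derivative of $\sum_n\phi_n|a_n|^2$ is the directional derivative $Z'(a)[i\phi a]$. Write $Z=Z^0+Z^1$, where $Z^0$ collects the monomials with $\sum\sigma_j=0$.

For $Z^0$, the differentiation multiplies the kernel by

$$
i\sum_j\sigma_j\phi_{n_j}=i\sum_j\sigma_j(\phi_{n_j}-\phi_{n_1}).
$$

This factor is at most $C(1+\max|n_j-n_1|)^3\varphi'(n'-n_1)$ in modulus. The resulting term is bounded by $C\epsilon\sum_n\varphi'(n'-n)|a_n|^2$.

For $Z^1$, split each argument as $\chi_0a+w_0$. By Eq. (13), only terms with at least two arguments $w_0$ survive. Differentiation replaces one argument $ma$ by

$$
i\phi\,ma+i[m,\phi]a.
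$$

Since $\phi$ is bounded, the first part gives at most $C\epsilon\gamma$. The commutator satisfies

$$
|([m,\phi]a)_n|\le C\varphi'(n'-n)\sum_h(1+|h|)^3|m_h|\,|a_{n-h}|,
$$

where $m_h$ is the kernel of $m$. It therefore obeys the same bound as the $Z^0$ term.

Multiplying by $|w_{n'}|^2$ and summing over $n'$, we get at most $C\epsilon B(a,w)+C\gamma^2$.

*Iteration.* For small $\epsilon$, these estimates combine to give

$$
\pm\dot{\mathcal I}\ge\tfrac1{16}\Delta B(a,w^\pm)-C\epsilon B(a,w_{i-1})-C\gamma^2.
$$

Let $\mathcal K_i=\int_0^{t_1}B(a,w_i)\,dt$. Integrating and adding the two signs, we obtain

$$
\mathcal K_i\le C(\epsilon\gamma+\gamma^2t_1+\epsilon\mathcal K_{i-1}),\qquad\mathcal K_0\le C\epsilon\gamma t_1.
$$

After $2N$ steps, using $\epsilon^{2N}\le\gamma$,

$$
\mathcal K_{2N}\le C(\epsilon\gamma+\gamma^2t_1).\tag{B4}
$$

Finally, the derivative of $\langle a,ga\rangle$ is its Poisson bracket with $Z$, up to an error $O(\gamma^2)$. Split each argument as $\chi_{2N}a+w_{2N}$. By Eq. (13), the terms with at most one argument $w_{2N}$ vanish. By Eq. (B3), the others are bounded by $CB(a,w_{2N})$. Equation (B4) now gives Eq. (14). ∎

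## Appendix C: Proof of Lemma 1

*Condition (H1).* Put $\Sigma_\pm=\omega_{\max}\pm\omega_{\min}$. Equation (4) at $k=\pi$ gives $\Sigma_\pm^2=67/25\pm2\delta$. Condition (H1) reads $\Sigma_+>3\Sigma_-$, that is, $\delta>1.072$. This holds for $\delta^2=6/5$.

*Condition (H2).* For $\omega>\omega_{\max}$ we have $G>0$ and

$$
c-1=\frac{(1+y)\omega^2-\delta^2}{G}>0.
$$

By (H1), this applies to $2\xi_j$ and to $\xi_1+\xi_2$. In particular $h_j>2-3\mu>0$.

On the LH band, $y$ decreases with $s$, so Eq. (5) shows that $\mathcal R$ increases as long as $y\ge2\beta^2$. Since $\mathcal R'(\omega_1^2)<0$, it follows that $\omega_1^2>\omega_-(\pi/2)^2>0.68$. Together with $\omega_2<1.454$, this gives $(\omega_2-\omega_1)^2<0.4$.

For $\omega^2<0.4$, the numerator of $c$ is at least $-0.32$, and $G\ge0.288$. Hence $c(\xi_1-\xi_2)\ge-10/9$, and $h_{12}>-4/9-6\mu>0$.

*Condition (H3).* The points $\xi_l(v)$ are real analytic on $[0,v_*)$, because $d^2\omega/dk^2\ne0$ also at the band edges. At $v=0$ they are the four edges, with $k\in\{0,\pi\}$.

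Suppose that the four edge frequencies are rationally independent. At $v=0$, the point $\sum m_l\xi_l$ has wave number $0$ or $\pi$. It lies on $\Gamma$ only if its frequency is, up to sign, an edge frequency, that is, only if $\pm\mathbf m$ is a coordinate vector. For every other $\mathbf m$, the analytic function $G(\sum m_l\xi_l(v))$ is not identically zero, so it has at most countably many zeros. This argument applies to any $\delta,\beta$ with independent edges.

It remains to check independence for the given values. The norm of $\Sigma_\pm^2$ from $\mathbb Q(\delta)=\mathbb Q(\sqrt{30})$ to $\mathbb Q$ is

$$
\Sigma_+^2\Sigma_-^2=\frac{1489}{625}.
$$

This is not a rational square, so neither $\Sigma_+$ nor $\Sigma_-$ lies in $\mathbb Q(\delta)$. Neither $1489$ nor $30\cdot1489$ is a square, so $\Sigma_+\Sigma_-$ does not lie in $\mathbb Q(\delta)$ either. Thus $\Sigma_+$ and $\Sigma_-$ generate a biquadratic extension, and $1,\Sigma_+,\Sigma_-$ are linearly independent over $\mathbb Q(\delta)$. Hence $1,\delta,\omega_{\min},\omega_{\max}$ are rationally independent. ∎
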